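\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\textit{\roman*})}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Many collisions of hard balls]{The probability of many collisions for hard balls in free space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A system of $n$ identical hard balls in $\R^d$ can have exponentially many collisions. We determine how rare this is. For $d\ge2$ and large $M\ge n^{16}$, the initial data leading to at least $M$ collisions have Gaussian measure at most $\exp(-c\log^2M/\log\log M)$. For balls of diameter $1/n$ this measure is at least $\exp(-C\log^2M)$, up to $M=2^{n/2-2}$. As a consequence, a random perturbation of inverse polynomial size of any configuration of polynomial size has on average at most $\exp(C\sqrt n\log n)$ collisions.
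\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study $n\ge2$ balls of unit mass and diameter $\sigma$ in $\R^d$, $d\ge2$. Their centres $x_i$ and velocities $v_i$ satisfy
\begin{equation}\label{HB}\tag{HB}
\left\{
\begin{array}{ll}
\dot x_i=v_i,\quad \dot v_i=0 & \text{between collisions,}\\[2pt]
v_i^+=v_i^-+J\omega,\quad v_j^+=v_j^--J\omega & \text{when } |x_i-x_j|=\sigma,
\end{array}
\right.
\end{equation}
where $\omega=(x_i-x_j)/\sigma$ and $J=-(v_i^--v_j^-)\cdot\omega$ is the impulse. The phase space is
\[
\Omega=\{z=(x,v)\in\R^{dn}\times\R^{dn}:\ |x_i-x_j|>\sigma\text{ for } i\ne j\}.
\]
For almost every $z\in\Omega$ the solution $\Phi_tz$ is defined for all times, and its collisions are binary, have $J>0$ and occur one at a time. The flow $\Phi_t$ preserves the energy $|v|^2/2$ and the Lebesgue measure, see \cite{Ale} and \cite[Chapter 4]{CIP}. We only count collisions along such solutions, and we denote by $N(z)$ the number of collisions for $t\ge0$.

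\subsection{The number of collisions}

The problem of bounding $N$ goes back to Sinai. Finiteness was proved by Vaserstein \cite{Vas}, and another proof was given by Illner \cite{Ill}. The next statement collects the quantitative results which are relevant here.

\begin{theorem}[Deterministic theory]\label{det}
Let $d\ge2$ and $n\ge2$.
\begin{enumerate}
\item There is $C_0=C_0(d)\ge1$ such that $n$ identical balls have at most $n^{C_0n}$ collisions on any time interval.
\item If $d\ge3$ and $n\ge3$, some solutions have at least $2^{\lfloor n/2\rfloor}$ collisions.
\end{enumerate}
\end{theorem}

\begin{proof}
(\textit{i}) is due to Burdzy \cite{Bur}. It improves the bound $n^{Cn^2}$ of Burago, Ferleger and Kononenko \cite{BFK}. (\textit{ii}) is due to Burago and Ivanov \cite{BI}, after a cubic lower bound by Burdzy and Duarte \cite{BD}.
\end{proof}

In another direction, Serre \cite{Ser} proved a polynomial bound on the sum of the impulses. Most collisions in an exponential example are therefore extremely weak.

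These results do not tell whether exponentially many collisions can occur for random data, nor how accurately one has to prepare the system in order to see them. A first moment estimate under an equilibrium measure is not enough to decide this. It gives a tail of order $1/M$ for the event $N\ge M$, whereas a distribution of $n$ balls out of equilibrium typically has a density of size $e^{Cn}$ or more. One needs a large deviation bound. To our knowledge no such bound was available, and neither was a lower bound on the measure of this event for exponentially large $M$.

\subsection{Notation}

The letters $c$, $C$ denote positive constants which depend only on $d$ and may change from line to line, and the same holds for the constants in $O(\cdot)$. Norms are Euclidean, and $B(z,\delta)$ is the ball of centre $z$ and radius $\delta$ in $\R^{2dn}$. We write $a_\pm=\max(\pm a,0)$.

We denote by $\gamma$ the standard Gaussian measure on $\R^{2dn}$. The set $\{N\ge M\}$ is a subset of $\Omega$, and we do not normalise the restriction of $\gamma$ to $\Omega$.

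\subsection{Main results}

\begin{theorem}[Tail of the number of collisions]\label{main}
Let $d\ge2$. There is $M_0=M_0(d)$ such that the following holds for all $n\ge2$ and $M\ge M_0$.
\begin{enumerate}
\item If $0<\sigma\le1$ and $M\ge n^{16}$, then
\[
\gamma(N\ge M)\le\exp\Big(-c\,\frac{\log^2M}{\log\log M}\Big).
\]
\item If $0<\sigma\le1/n$ and $1/\sigma\le M\le2^{n/2-2}$, then
\[
\gamma(N\ge M)\ge\exp(-C\log^2M).
\]
\end{enumerate}
\end{theorem}

For $\sigma=1/n$ and $n^{16}\le M\le 2^{n/2-2}$ we thus have $\gamma(N\ge M)=\exp(-(\log M)^{2+o(1)})$. The upper bound decays fast enough to be transferred to distributions far from $\gamma$.

\begin{corollary}[Random initial data]\label{random}
Let $K\ge2$.
\begin{enumerate}
\item Let $\sigma\le1$, and let $\mathbb P$ be a probability measure on $\Omega$ with $\mathbb P\le e^K\gamma$. Set $M_K=\max\{n^{16},\exp(C\sqrt{K\log K})\}$. Then
\[
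\mathbb P(N\ge M_K)\le e^{-K}\quad\text{and}\quad\mathbb EN\le M_K+1.
\]
\item If $\sigma=1/n$ and $C\log^2n\le K\le cn^2$, there is a probability measure $\mathbb P\le e^K\gamma$ on $\Omega$ such that $N\ge\exp(c\sqrt K)$ almost surely.
\end{enumerate}
\end{corollary}

The last result describes the effect of a small random error on an arbitrary configuration.

\begin{theorem}[Perturbations of a given configuration]\label{smooth}
Let $\sigma=1$.
\begin{enumerate}
\item Let $\Lambda\ge1$, $0<\delta\le1$ and $z_*\in\overline\Omega$ with $|z_*|\le\Lambda$. If $z$ is uniformly distributed in $\Omega\cap B(z_*,\delta)$, then
\[
\mathbb EN\le\exp\big(C\sqrt{K\log K}\big),\qquad K=n\log(2n\Lambda/\delta).
\]
\item For $n\ge4$ there is a ball $B(z_*,e^{-Cn})\subset\Omega$, with $|z_*|\le Cn^2$, on which $N\ge2^{n/2-2}$ almost everywhere.
\end{enumerate}
\end{theorem}

\begin{remark}
Consider configurations of polynomial size. By Theorem~\ref{smooth}, exponentially many collisions require a precision $\log(1/\delta)$ of order at least $n/\log n$, and a precision of order $n$ is sufficient.
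\end{remark}

\begin{remark}
If $\sigma\le cn^{-1/d}$, placing the balls one after the other gives $\gamma(\Omega)\ge2^{-n}$. Corollary~\ref{random} then applies with $K=n$ to a Gaussian cloud of small but fixed packing fraction which expands into vacuum. It gives $\mathbb EN\le\exp(C\sqrt{n\log n})$.
\end{remark}

\begin{remark}
We do not prove a polynomial bound for this cloud, or in Theorem~\ref{smooth}~(\textit{i}). Corollary~\ref{random}~(\textit{ii}) shows that a bound $e^n$ on the density does not by itself imply one. The factor $\log\log M$ in Theorem~\ref{main} comes only from the factor $\log n$ in the exponent of $n^{C_0n}$.
\end{remark}

\subsection{Strategy of the proof and organisation of the paper}

\subsubsection{The upper bound}
There is no invariant probability measure for an expanding cloud. However, the monotonicity used by Illner \cite{Ill} shows that the evolution of $\gamma$ under \eqref{HB} is dominated by its evolution under the free flow. The lens transform turns the time axis into a bounded interval, which we cut into many short pieces. This combination of a lens transform with a quantitative comparison of measures was used by Burq and Thomann \cite{BT} for the nonlinear Schr\"odinger equation, and the union bound over short intervals is that of Bourgain \cite{Bou}.

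If one short interval contains $M^{c}$ collisions, Theorem~\ref{det}~(\textit{i}) forces a cluster of about $\log M/\log\log M$ balls in near contact. Each near contact costs a power of $M$ in measure.

\subsubsection{The lower bound}
As in \cite{BI}, we work near a configuration of touching balls, where \eqref{HB} is close to a billiard in a polyhedral cone, and we double the number of collisions from one contact to the next. To match the upper bound, $k$ doublings must use only $O(k)$ balls and a precision $e^{-Ck}$. Each doubling may therefore reduce the impulses only by a fixed factor, and the reaction of the later contacts on the earlier ones cannot be treated as an error. We construct a chain in which this reaction is balanced exactly and every gap oscillates periodically.

\subsubsection{Organisation of the paper}
Section~\ref{secUpper} proves the upper bound. The chain is constructed in Section~\ref{secChain}, and the proofs are completed in Section~\ref{secEnd}. Appendix~\ref{appLens} contains the lens transform.

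\section{Gaussian measures and their evolution}\label{secUpper}

\subsection{Comparison with the free flow}

Let
\[
Q_t(x,v)=|x-tv|^2+|v|^2,\qquad \mathrm d\gamma_t=(2\pi)^{-dn}e^{-Q_t/2}\,\mathrm dx\,\mathrm dv .
\]
The measure $\gamma_t$ is the image of $\gamma=\gamma_0$ under the free flow. Under $\gamma_t$, the vectors $x_i/\sqrt{1+t^2}$ are independent standard Gaussian vectors of $\R^d$.

\begin{lemma}\label{evol}
For $t\ge0$ and almost every $z\in\Omega$ we have $Q_t(\Phi_tz)\le Q_0(z)$. For every Borel set $A$,
\[
\gamma(\{z\in\Omega:\Phi_tz\in A\})\le\gamma_t(A).
\]
\end{lemma}

\begin{proof}
Between collisions $Q_t(\Phi_tz)$ is constant. A collision preserves $|x|^2$ and $|v|^2$ and increases $x\cdot v$ by $J\sigma$, so it decreases $Q_t$ by $2tJ\sigma$. Therefore
\[
\int_\Omega\mathbf 1_A(\Phi_tz)e^{-Q_0(z)/2}\,\mathrm dz\le\int_\Omega\mathbf 1_A(\Phi_tz)e^{-Q_t(\Phi_tz)/2}\,\mathrm dz=\int_{A\cap\Omega}e^{-Q_t(z)/2}\,\mathrm dz,
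\]
by invariance of the Lebesgue measure.
\end{proof}

\subsection{Clusters of near contacts}

\begin{proposition}\label{cluster}
There is $C_1=C_1(d)$ such that for $\sigma\le1$, $R\ge1$ and all integers $m\ge1$, $k\ge2$,
\[
\gamma\big(N>mnk^{C_0k},\ Q_0\le R^2\big)\le enm\Big(\frac{C_1nR}{m}\Big)^k.
\]
\end{proposition}

\begin{proof}
Set $t=\tan s$ and $y_i(s)=x_i(t)\cos s$ for $0\le s<\pi/2$. By Lemma~\ref{lens}, if $Q_0(z)\le R^2$ then the functions
\[
D_{ij}(s)=|y_i(s)-y_j(s)|-\sigma\cos s
\]
are nonnegative and $3R$-Lipschitz. They vanish when $i$ and $j$ collide.

Let $s_\ell=\ell\pi/(2m)$ and $\varepsilon=5R/m$. For $0\le\ell<m$, let $\Gamma_\ell$ be the graph on $\{1,\dots,n\}$ in which $i$ and $j$ are joined when $0\le D_{ij}(s_\ell)\le\varepsilon$. Two balls which collide during $[s_\ell,s_{\ell+1})$ are joined in $\Gamma_\ell$. On this interval each connected component of $\Gamma_\ell$ thus moves as an isolated system of hard balls. If all the components of all the graphs $\Gamma_\ell$ have at most $k$ vertices, Theorem~\ref{det}~(\textit{i}) gives $N\le mnk^{C_0k}$.

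Otherwise some $\Gamma_\ell$ contains a tree with $k+1$ vertices. By Lemma~\ref{evol}, we may bound the measure of this event by treating the $y_i(s_\ell)$ as independent standard Gaussian vectors. A spherical shell of inner radius at most $1$ and width $\varepsilon$ has Gaussian measure at most $C\varepsilon$, whatever its centre. Integrating over the leaves one at a time, a given tree therefore has probability at most $(C\varepsilon)^k$. By Cayley's formula the number of trees is
\[
\binom n{k+1}(k+1)^{k-1}\le(en)^{k+1}.
\]
Summing over the trees and over $\ell$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}~(\textit{i})]
Let $L=\log M$, and choose
\[
m=\lfloor M^{1/2}\rfloor,\qquad R=M^{1/8},\qquad k=\Big\lfloor\frac{L}{4C_0\log L}\Big\rfloor .
\]
Then $k^{C_0k}\le M^{1/4}$. Since $n\le M^{1/16}$, for large $M$ we have
\[
mnk^{C_0k}<M,\qquad enm\le M,\qquad C_1nR/m\le M^{-1/4}.
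\]
Moreover $\int e^{Q_0/4}\,\mathrm d\gamma=2^{dn}$. Proposition~\ref{cluster} and Markov's inequality yield
\[
\gamma(N\ge M)\le M^{1-k/4}+2^{dn}e^{-M^{1/4}/4}\le e^{-cL^2/\log L}.\qedhere
\]
\end{proof}

\section{A chain which doubles the frequency of collisions}\label{secChain}

In this section $\sigma=1$. We prove the following statement.

\begin{proposition}\label{chain}
There is $C_2=C_2(d)\ge1$ with the following property. For $k\ge1$ and $0<\eta\le e^{-C_2k}$ there is a state $z_*=(x_*,v_*)$ of $2k+2$ balls such that
\[
\max_i|x_{*,i}|\le Ck,\qquad |v_*|\le C,\qquad B(z_*,\eta^2)\subset\Omega,
\]
and almost every solution starting in $B(z_*,\eta^2)$ has at least $2^k$ collisions during $[0,\eta]$.
\end{proposition}

\subsection{The contact configuration}

We first choose some parameters. For small $r>0$ and $b$ close to $1/2$, let
\[
q=rb,\qquad \alpha=\arcsin q,\qquad\beta=\arcsin r,\qquad p=\cos(\alpha+\beta),\qquad \zeta=\frac{q}{1-b^2}.
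\]
By the implicit function theorem, the equation $2b=p+r\zeta$ has a smooth even solution $b=b(r)$ with $b(0)=1/2$. Along this solution $p=1-\frac98r^2+O(r^4)$ and $r\zeta=\frac23r^2+O(r^4)$, so that
\[
2b=1-\tfrac{11}{24}r^2+O(r^4)<1 .
\]
We can thus set $\theta=\arccos(2b)$. The numbers $\alpha$, $\beta$, $\theta$, $\zeta$ tend to $0$ with $r$, and
\begin{equation}\label{param}
q=rb,\qquad p+r\zeta=2b,\qquad q+b^2\zeta=\zeta .
\end{equation}

In a fixed plane of $\R^d$, let $u_j$ and $w_j$ be the unit vectors with polar angles
\[
\arg u_j=(-1)^j\Big(\frac\pi4-\frac\alpha2\Big),\qquad
\arg w_j=\arg u_j+(-1)^j\begin{cases}\alpha+\beta& \text{if } j<k,\\ \theta&\text{if } j=k.\end{cases}
\]
Define points $P_{-1},\dots,P_k$ and $S_0,\dots,S_k$ by
\[
P_{-1}=0,\qquad P_j=P_{j-1}+u_j,\qquad S_j=P_j+w_j .
\]
The $P_j$ form a zigzag, and $S_j$ is attached to its corner $P_j$. For $0\le j\le k$, the pairs
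\[
A_j=\{P_{j-1},P_j\},\qquad B_j=\{P_j,S_j\}
\]
are at distance $1$. We call them the \textit{contacts of level $j$}.

\begin{lemma}\label{geom}
If $r$ is small enough, independently of $k$, then every pair of these points which is not a contact is at distance at least $1+r$.
\end{lemma}

\begin{proof}
The first coordinate of each $u_j$ is at least $1/\sqrt2$. Two points whose indices differ by at least $5$ are thus at distance at least $5/\sqrt2-2>3/2$. The remaining pairs are of finitely many types up to isometry, and their distances are continuous in $r$.

At $r=0$ we have $w_j=u_j$ and $u_j\perp u_{j+1}$. All the points are then distinct points of a square lattice, in which the $P_j$ form a staircase. The only lattice neighbours, other than the contacts, are the pairs $\{S_j,P_{j+2}\}$. All other pairs are at distance at least $\sqrt2$. For the exceptional pairs and $r>0$ we use $u_{j+2}=u_j$ to get
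\[
|P_{j+2}-S_j|\ge(u_{j+1}+u_j-w_j)\cdot u_{j+1}=1+q+r.\qedhere
\]
\end{proof}

We fix such an $r$ once and for all, with $r\le1/6$ and $\zeta<1$.

For a contact $e$, let $\nu_e$ be the gradient of the distance between its two points with respect to all the positions. Then $|\nu_e|^2=2$, and $\nu_e\cdot\nu_f=0$ if $e$ and $f$ are disjoint. If $e$ and $f$ share one point, $\nu_e\cdot\nu_f$ is the scalar product of the unit vectors which go from this point to its two partners. This gives
\begin{equation}\label{gram}
\begin{gathered}
\nu_{A_j}\cdot\nu_{B_j}=-p,\qquad \nu_{A_j}\cdot\nu_{A_{j+1}}=-q,\qquad \nu_{B_j}\cdot\nu_{A_{j+1}}=-r\qquad(0\le j<k),\\
\nu_{A_k}\cdot\nu_{B_k}=-2b .
\end{gathered}
\end{equation}
The point $P_{-1}$ only serves to make the formulae uniform. Our system consists of the $2k+2$ balls centred at the other points. We denote its configuration by $\bar x$, and by $\mathcal E$ the set of all contacts except $A_0$.

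\subsection{An exact solution of the linearised problem}

We prescribe the collision times and the impulses by
\[
T_{A_j}=2^{-j}\big(\Z+\tfrac12\big),\qquad T_{B_j}=2^{-j}\Z,\qquad J_{A_j}=2^{-j}\zeta^j,\qquad J_{B_j}=b\,2^{-j}\zeta^j,
\]
and we set $\mu_e=J_e\sum_{t\in T_e}\delta_t$. The mass per unit time is $\zeta^j$ for $\mu_{A_j}$ and $b\zeta^j$ for $\mu_{B_j}$. Two contacts which share a ball have disjoint sets of collision times. The neighbours of a contact $e\in\mathcal E$ act on it through the nonnegative measure
\[
\lambda_e=-\sum_{f\ne e}(\nu_e\cdot\nu_f)\,\mu_f,
\]
where the sum includes $f=A_0$.

\begin{lemma}[Exact balance]\label{balance}
Let $e\in\mathcal E$ have level $j$, and let $I$ be the closed interval between two consecutive points of $T_e$. On $I$, the measure $\lambda_e$ consists of an atom at the midpoint and of two equal atoms, possibly zero, at the quarter points. Its total mass on $I$ is $2J_e$.
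\end{lemma}

\begin{proof}
Let $e=B_j$. The neighbour $A_j$ gives an atom at the midpoint. If $j<k$, the neighbour $A_{j+1}$ gives equal atoms at the quarter points. By \eqref{gram}, the mass of $\lambda_e$ per unit time is $\zeta^j(p+r\zeta)$ if $j<k$, and $2b\zeta^k$ if $j=k$. By \eqref{param} it equals $2b\zeta^j$ in both cases.

Let $e=A_j$ with $j\ge1$. As before, $B_j$ gives an atom at the midpoint, and $A_{j+1}$ gives equal atoms at the quarter points if $j<k$. The sets $T_{A_{j-1}}$ and $T_{B_{j-1}}$ partition $2^{-j}\Z$. Since $q=rb$, the two remaining neighbours contribute
\[
q\mu_{A_{j-1}}+r\mu_{B_{j-1}}=qJ_{A_{j-1}}\sum_{t\in2^{-j}\Z}\delta_t,
\]
which is one atom at the midpoint of each interval $I$. This is where the frequency doubles. The mass of $\lambda_e$ per unit time is $2q\zeta^{j-1}+b(p+r\zeta)\zeta^j$ if $j<k$, and $2q\zeta^{k-1}+2b^2\zeta^k$ if $j=k$. By \eqref{param} it equals $2\zeta^j$ in both cases.

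In all cases $\lambda_e$ has period $2^{-j}=|I|$, which gives the total mass.
\end{proof}

Set $h=2^{-k-1}$, so that all the sets $T_e$ are contained in $h\Z$. Let $g_e$ be the continuous function which vanishes on $T_e$ and satisfies $\ddot g_e=-\lambda_e$ outside $T_e$. By Lemma~\ref{balance}, on each interval $I$ it is concave and symmetric, with slope $J_e$ on the first quarter and $-J_e$ on the last one. Hence
\begin{equation}\label{gap}
\ddot g_e=2\mu_e-\lambda_e,\qquad |g_e|,|\dot g_e|\le J_e,\qquad g_e(t)\ge J_e\min\{\operatorname{dist}(t,T_e),h/2\}.
\end{equation}

Let $G=(\nu_e\cdot\nu_f)_{e,f\in\mathcal E}$. Its diagonal entries equal $2$. In each row, the absolute values of the other entries add up to at most $1+3r\le3/2$. Thus $G\ge1/2$, and we can define
\[
\xi(t)=\sum_{e\in\mathcal E}(G^{-1}g(t))_e\,\nu_e,\qquad |t|<\tfrac12 .
\]
On this interval $\mu_{A_0}$ vanishes, so \eqref{gap} reads $\ddot g=G\mu$. Since $\sum_eJ_e^2\le C$, we obtain
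\begin{equation}\label{xi}
\nu_e\cdot\xi=g_e,\qquad\ddot\xi=\sum_{e\in\mathcal E}\mu_e\,\nu_e,\qquad|\xi|+|\dot\xi|\le C .
\end{equation}

Let $t_m=-\frac12+(m+\frac12)h$ for $0\le m<1/h$. For $m\ge1$ the interval $I_m=[t_{m-1},t_m]$ contains exactly one point of $h\Z$, namely its midpoint $\bar t_m$. Let
\[
\mathcal E_m=\{e\in\mathcal E:\bar t_m\in T_e\}.
\]
This set contains $A_k$ or $B_k$, and its elements are pairwise disjoint. Define
\[
\mathcal R_mY=Y-\sum_{e\in\mathcal E_m}(\nu_e\cdot Y)\nu_e,\qquad
\mathcal F_m(Y)=Y+\sum_{e\in\mathcal E_m}(\nu_e\cdot Y)_-\,\nu_e .
\]
These are respectively the product of the reflections and the product of the foldings in the mutually orthogonal hyperplanes $\nu_e^\perp$, $e\in\mathcal E_m$. So $\mathcal R_m$ is an isometry and $\mathcal F_m$ is $1$-Lipschitz. For $e\in\mathcal E_m$ we have $g_e(t)=J_e|t-\bar t_m|$ on $I_m$, and \eqref{xi} gives
\begin{equation}\label{step}
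\xi(t)=\mathcal F_m\big(\xi(t_{m-1})+(t-t_{m-1})\dot\xi(t_{m-1})\big)\ \text{ on } I_m,\qquad \dot\xi(t_m)=\mathcal R_m\dot\xi(t_{m-1}).
\end{equation}
Finally let $\rho=\frac h2\min_eJ_e$. Then $\rho\ge e^{-Ck}$, and by \eqref{gap}
\begin{equation}\label{margin}
g_e\ge\rho\ \text{ on } I_m\text{ if } e\notin\mathcal E_m,\qquad g_e(t_m)\ge\rho\ \text{ for all } e\in\mathcal E\text{ and } 0\le m<1/h.
\end{equation}

\subsection{Stability}

There are exponentially many collisions, so we cannot afford to lose a constant factor at each of them. Formula \eqref{step} avoids such a loss.

\begin{proof}[Proof of Proposition~\ref{chain}]
We write a solution of \eqref{HB} in the form
\[
x(\eta(t-t_0))=\bar x+\eta X(t),
\]
so that its velocity is $\dot X$. As long as $|X|\le C$ and $\eta$ is small, only the pairs of $\mathcal E$ can touch, by Lemma~\ref{geom}. Write the distance between the centres of a pair $e\in\mathcal E$ as $1+\eta D_e(X)$. Taylor's formula gives
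\begin{equation}\label{taylor}
D_e(X)=\nu_e\cdot X+O(\eta),\qquad\nabla D_e(X)=\nu_e+O(\eta).
\end{equation}
A collision of this pair replaces $\dot X$ by $\dot X-(\nabla D_e\cdot\dot X)\nabla D_e$.

Take $z_*=(\bar x+\eta\xi(t_0),\dot\xi(t_0))$, and consider an initial state in $B(z_*,\eta^2)$. Let
\[
\varepsilon_m=|X(t_m)-\xi(t_m)|+|\dot X(t_m)-\dot\xi(t_m)|.
\]
Then $\varepsilon_0\le2\eta$. By \eqref{margin} and \eqref{taylor}, the initial state belongs to $\Omega$ if $C_2$ is large.

We claim that if $\varepsilon_{m-1}+k\eta\le c\rho$ with $c$ small, then during $I_m$ each pair of $\mathcal E_m$ collides exactly once, no other collision occurs, and
\begin{equation}\label{rec}
\varepsilon_m\le(1+h)\varepsilon_{m-1}+Ck\eta .
\end{equation}

To prove the claim, we first let only the pairs of $\mathcal E_m$ interact on $I_m$. They are disjoint, so they form independent two-body problems. Let $Y(t)=X(t_{m-1})+(t-t_{m-1})\dot X(t_{m-1})$ be the free motion. For $e\in\mathcal E_m$ and $t\in I_m$,
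\[
D_e(Y(t))=J_e(\bar t_m-t)+O(\varepsilon_{m-1}+\eta),\qquad
\frac{\mathrm d}{\mathrm dt}D_e(Y(t))=-J_e+O(\varepsilon_{m-1}+\eta).
\]
Since $J_eh/2\ge\rho$, the pair $e$ collides transversally at a time $\tau_e$ interior to $I_m$, after which its two balls move apart. With $\tilde\nu_e=\nabla D_e(Y(\tau_e))$ we have $\tilde\nu_e\cdot\dot Y<0$, and the resulting motion is
\[
X(t)=Y(t)+\sum_{e\in\mathcal E_m}\big((t-\tau_e)\,\tilde\nu_e\cdot\dot Y\big)_-\,\tilde\nu_e .
\]
By \eqref{taylor}, $\tilde\nu_e=\nu_e+O(\eta)$ and $\nu_e\cdot Y(\tau_e)=O(\eta)$. It follows that $(t-\tau_e)\,\tilde\nu_e\cdot\dot Y=\nu_e\cdot Y(t)+O(\eta)$, and thus
\[
X(t)=\mathcal F_m(Y(t))+O(k\eta),\qquad\dot X(t_m)=\mathcal R_m\dot Y+O(k\eta).
\]
Comparing with \eqref{step} gives \eqref{rec}, and also $|X-\xi|\le\varepsilon_{m-1}+Ck\eta$ on the whole of $I_m$. By \eqref{margin} and \eqref{taylor}, $D_e(X)\ge\rho/2$ on $I_m$ for $e\in\mathcal E\setminus\mathcal E_m$. The pairs which we ignored never touch, so $X$ is the true motion. This proves the claim.

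There are fewer than $1/h$ steps, so iterating \eqref{rec} gives $\varepsilon_m\le Ck\eta/h$. Both $\rho$ and $h$ are at least $e^{-Ck}$. The hypothesis of the claim therefore holds at every step if $\eta\le e^{-C_2k}$ with $C_2$ large. Each of the $2^{k+1}-1$ intervals $I_m$ then contains a collision, and the corresponding physical times lie in $[0,\eta]$.
\end{proof}

\section{Proof of the main theorems}\label{secEnd}

\begin{proof}[Proof of Theorem~\ref{main}~(\textit{ii})]
Let $k=\lceil\log_2M\rceil$ and $\eta=e^{-C_2k}$. The hypotheses give $2k+2\le n$, $\sigma\ge2^{-k}$ and $\eta\le1/n$. Moreover $n$ is large if $M_0$ is large. We impose two conditions on the initial data.

First, for the first $2k+2$ balls we ask that $(x/\sigma,v)\in B(z_*,\eta^2)$, with $z_*$ given by Proposition~\ref{chain}. Since $\sigma k\le1$, each of their positions and velocities is bounded by $C$. A ball of radius $a$ in $\R^D$ has volume at least $(a/\sqrt D)^D$. This condition therefore has Gaussian measure at least
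\[
(c\sigma\eta^4/k)^{d(2k+2)}\ge e^{-Ck^2}.
\]

Second, we ask that the centre of each remaining ball be at distance more than $3\sigma$ from all the other centres, and that the velocities of the remaining balls satisfy $\sum|v_i|^2\le2dn$. We place these balls one at a time, and apply Markov's inequality to their velocities. Given the first group, the second condition has probability at least $\frac12(1-Cn\sigma^d)^n$. This is at least $c$, because $\sigma^d\le n^{-2}$.

As long as the two groups have not met, each conserves its energy. Up to time $\sigma\eta$ no ball moves by more than $C\sigma\eta\sqrt n<\sigma$, so the groups do not meet. By scaling and Proposition~\ref{chain}, the first group has at least $2^k\ge M$ collisions during this time. Hence $\gamma(N\ge M)\ge ce^{-Ck^2}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{random}]
(\textit{i}) Let $M\ge M_K$ and $L=\log M$. If the constant in the definition of $M_K$ is large, then $cL^2/\log L\ge2K+2L$. Theorem~\ref{main}~(\textit{i}) gives $\mathbb P(N\ge M)\le e^{-K}M^{-2}$, and both bounds follow.

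(\textit{ii}) Take $M=\exp(c_1\sqrt K)$ with $c_1$ small. In the stated range of $K$ we have $\max(n,M_0)\le M\le2^{n/2-2}$, so Theorem~\ref{main}~(\textit{ii}) gives $\gamma(N\ge M)\ge e^{-K}$. We let $\mathbb P$ be $\gamma$ conditioned on this event.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{smooth}]
(\textit{i}) Write $z_*=(x_*,v_*)$ and $a=\delta/(2\Lambda)$. The state $z'=((1+a)x_*,v_*)$ is within $\delta/2$ of $z_*$, and its mutual distances are at least $1+a$. Hence
\[
B(z',a/2)\subset\Omega\cap B(z_*,\delta).
\]
The dilation $z\mapsto z/(2\Lambda)$ preserves the number of collisions if we change the diameter to $1/(2\Lambda)$. It maps the law of $z$ to the uniform law on a subset of the unit ball which contains a ball of radius $\delta/(8\Lambda^2)$. The density of this law with respect to $\gamma$ is at most $(C\sqrt n\,\Lambda^2/\delta)^{2dn}\le e^{CK}$. We conclude with Corollary~\ref{random}~(\textit{i}), since $n^{16}\le e^{C\sqrt K}$.

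(\textit{ii}) Apply Proposition~\ref{chain} with $k=\lfloor n/2\rfloor-1$ and $\eta=e^{-Ck}$, where $C\ge C_2$ is large. If $n$ is odd, add one ball at rest at distance $3$ from the chain. It is not reached before time $\eta$.
\end{proof}

\appendix

\section{The lens transform}\label{appLens}

For a solution of \eqref{HB} we set
\[
t=\tan s,\qquad y(s)=x(t)\cos s=\frac{x(t)}{\sqrt{1+t^2}},\qquad 0\le s<\frac\pi2 .
\]
Between collisions $y''+y=0$. The new system thus describes balls of diameter $\sigma\cos s$ in a harmonic trap, on a bounded time interval.

\begin{lemma}\label{lens}
Let $\sigma\le1\le R$ and $Q_0(z)\le R^2$. Then $y$ is $R$-Lipschitz on $[0,\pi/2)$, and the functions $|y_i-y_j|-\sigma\cos s$ are nonnegative and $3R$-Lipschitz.
\end{lemma}

\begin{proof}
The function $y$ is continuous, and between collisions
\[
y'(s)=\frac{v}{\cos s}-x\sin s=v\cos s-(x-tv)\sin s .
\]
By the Cauchy--Schwarz inequality and Lemma~\ref{evol}, $|y'|^2\le Q_t(\Phi_tz)\le R^2$. The second assertion follows from $|x_i-x_j|\ge\sigma$ and $2R+\sigma\le3R$.
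\end{proof}

\end{document}
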